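\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection-\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Global Stability of Safe Feedback Optimization\\
through a Single Projection Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delimpaltadakis, Mestres, Cort\'es and Heemels designed a feedback-optimization
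controller that respects state and input constraints during transients. Their
main theorem states that, in a convex setting, it renders the optimal steady
state globally asymptotically stable. We give a short, self-contained proof.
The controller is a projection onto a set that always contains a fixed multiple
of the vector pointing to the optimal input. Since projections are
nonexpansive, the controller dissipates the squared input rate, and this cancels
the disturbance that the moving input causes in the plant. The argument also
yields exponential convergence, and shows that the stability margin assumed in
the original theorem is unnecessary.
\end{abstract}

\section{Introduction}
In feedback optimization, a stable plant is connected to a gradient-type
controller so that the loop settles at an optimal steady state. Stability is
usually obtained by making the controller slow \cite{timescale}. This conflicts
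with transient state constraints, because a controller that protects the state
must at times move as fast as the plant.

Delimpaltadakis, Mestres, Cort\'es and Heemels \cite{source} enforce such
constraints through a quadratic program (QP), and establish global asymptotic
stability of the optimum in \cite[Theorem V.7]{source}. Their proof bounds the
speed of the controller by that of the plant, and assumes that the plant is
stable enough to tolerate this speed. The bound rests on a quantitative
constraint qualification, a geometric analysis of a limiting discontinuous
controller, and an approximation argument for large barrier gains.\footnote{That
argument deduces uniform from pointwise convergence
\cite[Lemma IX.1]{source}. The implication fails in general, as
$\alpha x\exp(-\alpha x)$ on $[0,1]$ shows. Our proof takes no limit in the
gains.} A separate analysis of the QP's multipliers, in four cases, controls the
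distance to the optimum. We replace all of these steps by one inequality.

\subsubsection*{Contributions}
We prove \cite[Theorem V.7]{source} in full, without using any result of
\cite{source}:
\begin{itemize}
\item We exhibit one explicit feasible point of the QP. Comparing the controller
with this point gives both feasibility and the dissipation inequality behind
stability;
\item We obtain stability by adding this inequality to the standard one for the
plant. The estimate holds on the whole safe set at once, and involves neither
multipliers nor active constraints;
\item We conclude more from less. Convergence is exponential, the stability
margin and the feasibility hypothesis are dropped, and linear independence of
the constraint gradients serves only to make solutions unique.
\end{itemize}

\subsubsection*{Related work}
The controller of \cite{source,conference} combines the safe gradient flow
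\cite{sgf} with high-order control barrier functions \cite{hocbf}. It follows
\cite{chen}, where only the input is constrained during transients. To our
knowledge, the proof in \cite{source} is the only previous one of its global
theorem. A related design for multi-agent systems is analyzed under a small-gain
condition in \cite{governed}.

Our ingredients have precedents. For concave constraints and no plant, Kolev,
Martius and Muehlebach \cite[Section 2]{kolev}, building on \cite{mj}, observe
that a scaled vector pointing to a feasible point satisfies the linearized
constraints. Lemma~\ref{lem:key} adapts this observation to a barrier constraint
with drift. Absorbing the plant coupling in a negative squared-velocity term is
familiar from \cite{timescale} and from the local result
\cite[Theorem V.5]{source}. Concavity and a negative quadratic term in the safety
correction also appear in \cite{gao}, for an accelerated flow without a plant.
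Our proofs of Lemma~\ref{lem:plant} and Proposition~\ref{prop:unique} follow
classical lines, those of \cite[Section 9.6]{khalil} and \cite{hager}
respectively. What we add is that the feasible point provides the
squared-velocity term globally, even while the state constraint forces the input
to move quickly.

\section{Problem statement}
We work in the setting of \cite{source}. The plant\footnote{Norms are Euclidean,
and $\partial_x,\partial_u$ denote Jacobians. Arguments of functions are omitted
when they are $(x,u)$.} is $\dot x=f(x,u)$, with $x\in\real^n$ and $u\in\real^m$.

\begin{assumption}[Stable plant]\label{as:plant}
For each constant input $u$, the plant has a unique equilibrium $w(u)$, which is
globally exponentially stable. The stability constants may depend on $u$.
\end{assumption}

Given scalar functions $\Phi$, $h$ and $b$, the task is to reach a solution of
\begin{equation}\label{eq:opt}
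\min_{x,u}\ \Phi(x)\quad\text{s.t.}\quad x=w(u),\quad h(x)\ge0,\quad b(u)\ge0,
\end{equation}
while keeping $h(x(t))\ge0$ and $b(u(t))\ge0$ for all $t\ge0$. We write
\[
\varphi(u):=\Phi(w(u)),\qquad G(x,u):=\partial_uw(u)^\top\nabla\Phi(x),
\]
so that $\nabla\varphi(u)=G(w(u),u)$.

\section{The controller and its assumptions}
Fix $\beta>0$, and define $h_0:=h$,
$h_{i+1}:=\partial_xh_i\,f+\beta h_i$ and
$\Sc_i:=\{(x,u): b(u)\ge0,\ h_i(x,u)\ge0\}$.

\begin{assumption}[Smoothness and relative degree]\label{as:reg}
For some integer $r\ge1$, we have $f\in C^{r+1}$, $h\in C^{r+2}$,
$b,\Phi,w\in C^2$, and $\partial_uh_i=0$ on $\Sc_r$ for all $i<r$.
\end{assumption}

In particular, $h_r\in C^2$. The safe set is $\Cc:=\bigcap_{i=0}^r\Sc_i$. For
gains $\epsilon,\alpha,\gamma>0$, the controller of \cite{source} is
\begin{equation}\label{eq:qp}\tag{SGF}
\begin{aligned}
g(x,u):=\argmin_{q\in\real^m}\ &\tfrac12\norm{q+\epsilon G}^2\\
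\text{s.t. }\ &\nabla b^\top q+\alpha b\ge0,\qquad
\partial_xh_r\,f+\partial_uh_r\,q+\gamma h_r\ge0,
\end{aligned}
\end{equation}
and the closed loop is
\begin{equation}\label{eq:cl}\tag{SGF-CL}
\dot x=f(x,u),\qquad \dot u=g(x,u).
\end{equation}

\begin{assumption}[Convex setting]\label{as:convex}
The set $\Cc$ is compact, and:
\begin{enumerate}
\item $\varphi$ is $c$-strongly convex, with $c>0$;
\item $b$ is concave, and so is $h_r(x,\cdot)$ for every $x$;
\item\label{it:interior} problem \eqref{eq:opt} has an optimizer $(x_*,u_*)$ with
$b(u_*)>0$ and $h_r(x,u_*)>0$ for all $(x,u)\in\Cc$.
\end{enumerate}
\end{assumption}

Assumptions \ref{as:plant}--\ref{as:convex} are all among the hypotheses of
\cite[Theorem V.7]{source}, and they are in force from now on. That theorem
further assumes that the optimizer is unique, that the constraint gradients do
not vanish on the respective boundaries, a feasibility condition for
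\eqref{eq:qp}, and the following:
\begin{itemize}
\item[(LI)] $\nabla b$ and $\partial_uh_r^\top$ are linearly independent at the
points of $\Cc$ where $b=h_r=0$;
\item[(SM)] the stability margin $d_3>d_4(1+1/\sigma)l_f$, whose constants are
recalled in Section~\ref{sec:margin}.
\end{itemize}
Of these further hypotheses we use only (LI), and only in
Proposition~\ref{prop:unique}. We measure the optimization error and the tracking
error by
\[
e:=u-u_*,\qquad z:=x-w(u).
\]
All proofs are collected in Section~\ref{sec:proofs}.

\section{Well-posedness and safety}
By compactness and item~\ref{it:interior} of Assumption~\ref{as:convex}, we can
fix $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
\kappa\,h_r(x,u_*)+\partial_xh_r(x,u)\,f(x,u)>0\qquad\text{for all }(x,u)\in\Cc.
\end{equation}
With this gain, heading straight for $u_*$ is always safe.

\begin{lemma}[Projection inequality]\label{lem:key}
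Let $\alpha,\gamma\ge\kappa$ and $\epsilon>0$. At every point of $\Cc$, the
vector $q=-\kappa e$ satisfies both constraints of \eqref{eq:qp} strictly, and
\begin{equation}\label{eq:key}
\norm{g+\kappa e}\le\norm{\kappa e-\epsilon G}.
\end{equation}
\end{lemma}

\begin{proposition}[Existence and safety]\label{prop:safe}
Let $\alpha,\gamma\ge\kappa$ and $\epsilon>0$. Then $g$ is continuous on a
neighborhood of $\Cc$. A solution of \eqref{eq:cl} starts from every point of
$\Cc$, and every maximal such solution is defined and lies in $\Cc$ for all
$t\ge0$.
\end{proposition}

Our stability proof applies to every solution, so it does not depend on the next
result. We include it to recover the well-posedness obtained in \cite{source}.

\begin{proposition}[Uniqueness]\label{prop:unique}
Assume (LI), and let $\bar\epsilon>0$. There is $\bar\kappa\ge\kappa$ such that,
for all $\alpha,\gamma\ge\bar\kappa$ and $\epsilon\in(0,\bar\epsilon]$, the map
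$g$ is Lipschitz near each point of $\Cc$. Hence solutions starting in $\Cc$ are
unique.
\end{proposition}

\section{Global convergence to the optimum}
We first record the standard converse Lyapunov estimate for the plant, scaled so
that the squared input rate has coefficient one.

\begin{lemma}[Dissipation in the plant]\label{lem:plant}
There are a $C^1$ function $W:\real^n\times\real^m\to\real$ and constants
$d_1,d_2,d>0$ such that, for all $(x,u)\in\Cc$ and $q\in\real^m$,
\begin{equation}\label{eq:plant}
d_1\norm z^2\le W\le d_2\norm z^2,\qquad
\partial_xW f+\partial_uW q\le-d\norm z^2+\norm q^2 .
\end{equation}
\end{lemma}

\begin{theorem}[Global exponential stability]\label{thm:main}
Let Assumptions \ref{as:plant}--\ref{as:convex} hold. Then $(x_*,u_*)\in\Cc$, and
there exist $\epsilon_*,M>0$ with the following property. For all
$\alpha,\gamma\ge\kappa$ and $\epsilon\in(0,\epsilon_*)$, every maximal solution
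of \eqref{eq:cl} starting in $\Cc$ remains in $\Cc$ and satisfies
\[
\norm{(x(t)-x_*,\,u(t)-u_*)}\le M\exp(-\rho t)\,\norm{(x(0)-x_*,\,u(0)-u_*)}
\]
for all $t\ge0$, where $\rho:=\frac14\min\{\epsilon c,\ d/d_2\}$.
\end{theorem}

In particular, $(x_*,u_*)$ is globally asymptotically stable relative to $\Cc$.
This is the conclusion of \cite[Theorem V.7]{source}, with
$\alpha_*=\gamma_*=\kappa$. To have unique solutions as well, take
$\alpha_*=\gamma_*=\bar\kappa$ from Proposition~\ref{prop:unique}, with
$\bar\epsilon=\epsilon_*$.

\section{Discussion of the stability margin}\label{sec:margin}
This section is not needed for the proofs. It shows that dropping (SM) enlarges
the scope of the theorem. In (SM), $\sigma\in(0,1)$, $l_f$ is the Lipschitz
constant of $f$ on $\Cc$, and $d_3,d_4$ come from a function $\widetilde W\ge0$
that vanishes where $z=0$ and satisfies, everywhere,
\[
\partial_x\widetilde Wf\le-d_3\norm z^2,\qquad
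\norm{\partial_u\widetilde W}\le d_4\norm z .
\]
Consider a linear plant $\dot x=Ax+Bu$, with $w(u)=Hu$, and a unit vector $p$
with $\norm{Hp}=\norm H$. Integrate the first bound along the zero-input solution
from $Hp$, and the second along the segment from $(Hp,0)$ to $(Hp,p)$. This gives
\[
\frac{d_3\norm H^2}{2\norm A}\le\widetilde W(Hp,0)\le\frac{d_4\norm H}{2}.
\]
The optimum is interior to $\Cc$, so $l_f\ge\norm A$. Hence (SM) forces
$\norm H<1/2$, however $\widetilde W$ is chosen. This excludes $\dot x=-x+u$, as
well as the three plants simulated in \cite{source}.

For $\dot x=-x+u$, take $\Phi=x^2$, $h=1-x^2$, $b=4-u^2$ and $\beta=2$. Then
$r=1$, $h_1=2-2xu$ and $(x_*,u_*)=(0,0)$. Assumptions
\ref{as:plant}--\ref{as:convex} hold, and Theorem~\ref{thm:main} applies with
$\kappa=7$.

\section{Conclusions}
Global stability of the controller of \cite{source} follows from the
nonexpansiveness of the projection that defines it, and requires no stability
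margin. We have kept item~\ref{it:interior} of Assumption~\ref{as:convex}, which
supplies our feasible point. Simulations in \cite{source} suggest that it can be
relaxed, a question we do not address.

\section{Proofs and auxiliary technical results}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:key}}]
Concavity gives $-\nabla b^\top e\ge b(u_*)-b$ and
$-\partial_uh_r\,e\ge h_r(x,u_*)-h_r$. At $q=-\kappa e$, the left-hand sides of
the two constraints are therefore at least
\[
\kappa b(u_*)+(\alpha-\kappa)b\qquad\text{and}\qquad
\partial_xh_r\,f+\kappa h_r(x,u_*)+(\gamma-\kappa)h_r .
\]
Both are positive on $\Cc$, by $b(u_*)>0$ and \eqref{eq:kappa}. The projection
onto the closed convex feasible set maps $-\epsilon G$ to $g$ and fixes
$-\kappa e$. It is nonexpansive, which gives \eqref{eq:key}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Solutions are complete and stay in $\Cc$ by Proposition~\ref{prop:safe}.

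\emph{$\bullet$ \underline{Bounding the gradient}:}
Since $f(x_*,u_*)=0$, we have $h_i(x_*,u_*)=\beta^ih(x_*)\ge0$ for all $i$. Thus
$(x_*,u_*)\in\Cc$, and item~\ref{it:interior} of Assumption~\ref{as:convex} gives
$h(x_*)>0$. Both inequality constraints of \eqref{eq:opt} are then inactive, so
$\nabla\varphi(u_*)=0$. As $G$ and $\nabla\varphi$ are $C^1$, there is $L\ge c$
with $\norm{G-\nabla\varphi}\le L\norm z$ and $\norm{\nabla\varphi}\le L\norm e$
on $\Cc$. Strong convexity gives $e^\top\nabla\varphi\ge c\norm e^2$. Hence, on
$\Cc$,
\begin{equation}\label{eq:G}
2e^\top G\ge2c\norm e^2-2L\norm e\norm z\ge c\norm e^2-\frac{L^2}{c}\norm z^2,
\qquad
\norm G^2\le2L^2(\norm e^2+\norm z^2).
\end{equation}

\emph{$\bullet$ \underline{Adding the two dissipation inequalities}:}
Squaring \eqref{eq:key}, and taking $q=g$ in \eqref{eq:plant}, we get along
solutions
\begin{align*}
\tfrac{d}{dt}\,\kappa\norm e^2=2\kappa e^\top g
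&\le-\norm g^2-2\epsilon\kappa\,e^\top G+\epsilon^2\norm G^2,\\
\tfrac{d}{dt}W&\le\norm g^2-d\norm z^2 .
\end{align*}
The terms $\norm g^2$ cancel in the sum. By \eqref{eq:G}, the function
$V:=\kappa\norm e^2+W$ satisfies
\[
\dot V\le-\epsilon\big(\kappa c-2\epsilon L^2\big)\norm e^2
-\Big(d-\frac{\epsilon\kappa L^2}{c}-2\epsilon^2L^2\Big)\norm z^2 .
\]
Let $\epsilon<\epsilon_*:=\frac{c}{L^2}\min\{\frac\kappa4,\frac{d}{3\kappa}\}$.
Then $2\epsilon L^2\le\kappa c/2\le\kappa L^2/(2c)$ and
$\epsilon\kappa L^2/c\le d/3$, so
\[
\dot V\le-\frac{\epsilon\kappa c}{2}\norm e^2-\frac d2\norm z^2\le-2\rho V .
\]
Finally, $x-x_*=z+w(u)-w(u_*)$, and $w$ is Lipschitz on bounded sets. So $V$ is
bounded above and below on $\Cc$ by positive multiples of
$\norm{(x-x_*,u-u_*)}^2$, and the estimate follows.
\end{proof}

\subsection{Standard facts used above}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:safe}}]
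Let $\Oc\supset\Cc$ be the open set of points $y=(x,u)$ at which $-\kappa e$ is
strictly feasible for \eqref{eq:qp}. Inequality \eqref{eq:key} holds on $\Oc$, so
$g$ is locally bounded there. Suppose that $y_k\to y\in\Oc$ and
$g(y_k)\to\hat g$. Then $\hat g$ is feasible at $y$. For $s\in(0,1]$, the vector
$q_s:=(1-s)g(y)-s\kappa e$ is strictly feasible at $y$, and hence feasible at
$y_k$ for large $k$. Therefore
$\norm{\hat g+\epsilon G(y)}\le\norm{q_s+\epsilon G(y)}$. Letting $s\to0$ shows
that $\hat g=g(y)$. So $g$ is continuous on $\Oc$, and solutions exist by Peano's
theorem.

Along any solution, the constraints of \eqref{eq:qp} read $\dot b\ge-\alpha b$
and $\dot h_r\ge-\gamma h_r$. A solution starting in $\Cc$ thus stays in $\Sc_r$.
There, Assumption~\ref{as:reg} gives $\dot h_i=h_{i+1}-\beta h_i$ for $i<r$, so
$h_i\ge0$ by downward induction on $i$. The solution stays in the compact set
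$\Cc\subset\Oc$, and is therefore complete if it is maximal.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:plant}}]
Let $t\mapsto w(u)+Z(t,z,u)$ be the solution of the plant with constant input $u$
and initial state $w(u)+z$. The maps $Z$ and $\partial_tZ=f(w(u)+Z,u)$ are $C^1$
and vanish at $z=0$. Choose a closed ball $\Bc$ centered at $0$ and a compact set
$\Uc$ such that $(z,u)\in\Bc\times\Uc$ whenever $(x,u)\in\Cc$.

\emph{$\bullet$ \underline{A common contraction time}:}
For $\bar u\in\Uc$, Assumption~\ref{as:plant} gives an integer $\tau\ge1$ with
$\norm{Z(\tau,z,\bar u)}\le\frac14\norm z$ for all $z$. For $u$ near $\bar u$,
the Jacobians $\partial_zZ(\tau,\cdot,u)$ and $\partial_zZ(\tau,\cdot,\bar u)$
differ by at most $\frac14$ on $\Bc$. Hence
$\norm{Z(\tau,z,u)}\le\frac12\norm z$ on $\Bc$. By iteration, this bound also
holds at every positive multiple of $\tau$. Cover $\Uc$ by finitely many such
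neighborhoods, and let $T$ be the product of their times $\tau$. Then
$\norm{Z(T,z,u)}\le\frac12\norm z$ on $\Bc\times\Uc$.

\emph{$\bullet$ \underline{The function $W$}:}
Set $W_0(x,u):=\int_0^T\norm{Z(t,x-w(u),u)}^2\,dt$. On
$[0,T]\times\Bc\times\Uc$, both $\norm Z$ and $\norm{\partial_tZ}$ are at most
$\ell\norm z$, for some $\ell\ge1$. In particular, $\norm Z\ge\frac12\norm z$ for
$t\le1/(2\ell)$. So, on $\Cc$,
\[
\frac{\norm z^2}{8\ell}\le W_0\le T\ell^2\norm z^2,\qquad
\partial_xW_0\,f=\norm{Z(T,z,u)}^2-\norm z^2\le-\frac34\norm z^2,
\]
where the equality is the flow property. Differentiation under the integral gives
$\norm{\partial_uW_0}\le\mu\norm z$ on $\Cc$, for some $\mu>0$. Since
$\norm z\norm q/\mu\le\norm z^2/(4\mu^2)+\norm q^2$, the function $W:=W_0/\mu^2$
satisfies \eqref{eq:plant} with $d=1/(2\mu^2)$.
\end{proof}

\subsection{Uniqueness of solutions}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:unique}}]
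By \eqref{eq:key}, $\norm g\le2\kappa\norm e+\bar\epsilon\norm G$ on $\Cc$. So,
at a point of $\Cc$ where both constraints of \eqref{eq:qp} are active at $g$, we
have $\max\{b,h_r\}\le R/\min\{\alpha,\gamma\}$, with $R$ independent of the
gains. The points of $\Cc$ where $\nabla b$ and $\partial_uh_r^\top$ are
dependent form a compact set, on which $\max\{b,h_r\}>0$ by (LI). For large
$\bar\kappa$, the two constraints are therefore never both active on that set.
Moreover, an active constraint has a nonzero normal, since it vanishes at $g$ and
is positive at $-\kappa e$. The active normals are thus independent at every
$y_0\in\Cc$.

On a small closed ball around $y_0$, these normals remain independent, and by
continuity of $g$ no other constraint is active. At each point of the ball, $g$
is the projection of $-\epsilon G$ onto the affine space $\{q:A_Iq+s_I=0\}$
defined by the set $I$ of constraints active at that point. So $g$ takes its
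value from one of at most four $C^1$ maps
\[
g_I:=-\epsilon G-A_I^\top(A_IA_I^\top)^{-1}(s_I-\epsilon A_IG),
\qquad g_\emptyset:=-\epsilon G .
\]
Let $\ell$ be a common Lipschitz constant for them on the ball. Fix $y$ in the
ball. For $y'$ close enough to $y$, continuity forces $g(y')=g_I(y')$ for some
$I$ with $g_I(y)=g(y)$, whence $\norm{g(y')-g(y)}\le\ell\norm{y'-y}$. This holds
at every point of every segment in the ball, so $g$ is $\ell$-Lipschitz there.
Uniqueness follows from the Picard--Lindel\"of theorem and the invariance of
$\Cc$.
\end{proof}

\end{document}
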